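\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\pq}{\mathfrak{q}}
\newcommand{\pr}{\mathfrak{r}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\enorm}[1]{\Vert #1\Vert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Families of polyhedra and convex sets]{Polynomial inequalities representing families of polyhedra and convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bosse, Gr\"otschel and Henk described every $n$-dimensional polytope by $2n-1$ polynomial inequalities. We show that this bound holds for every basic closed semi-algebraic set in $\R^n$ whose sections by a family of parallel hyperplanes are polyhedra, and that in this generality it is best possible. For polyhedral sections of codimension $r$ the exact bound is $n+(n-1)+\dots+(n-r)$, which joins the optimal bound $n$ for polyhedra to the Br\"ocker--Scheiderer bound $n(n+1)/2$. For $n$-dimensional convex basic closed sets the exact bound is $n(n-1)/2+1$, and it is attained by an intersection of ellipsoids.
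\end{abstract}

\maketitle

\section{Introduction}

For a basic closed semi-algebraic set
\[
 S=\cP(f_1,\dots,f_m):=\{y\in\R^n : f_1(y)\ge0,\dots,f_m(y)\ge0\},
\]
let $s(S)$ be the least $l$ such that $S=\cP(p_1,\dots,p_l)$ for some polynomials $p_i$. Br\"ocker and Scheiderer proved that $s(S)\le n(n+1)/2$, however large $m$ may be, and that equality occurs (see \cite{Sch}, \cite{Br91}, \cite{BCR}).

Polyhedra need far fewer inequalities. Bernig \cite{Ber} showed that two suffice for a convex polygon, and Gr\"otschel and Henk \cite{GH} observed that an $n$-dimensional polytope needs at least $n$. The first linear upper bounds are due to Bosse, Gr\"otschel and Henk \cite{BGH}, who constructed $2n-2$ polynomials for a pointed cone, $2n-1$ for a polytope and $2n$ for a polyhedron. Their conjecture that $n$ is the true value was confirmed by Averkov and Henk for simple polytopes \cite{AH11} and in dimension three \cite{AH09}, and finally by Averkov and Br\"ocker \cite{AB} for all polyhedra.

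The number of inequalities for a polyhedron is thus settled, and it remains to find out how much of the hypothesis is needed. In \cite{BGH} the question is raised whether convexity alone improves the bound $n(n+1)/2$. Averkov and Br\"ocker ask whether $n$ inequalities suffice for all sets of constant local dimension, and they report the upper bounds $2$ and $4$, obtained by Pauluhn for $n=2$ and $n=3$ (see \cite[Section 1]{AB}). For bounded sets there are also estimates in terms of the number of inequalities active at a point \cite{Av}, \cite[Theorem 1.1]{AB}. Here we show that a linear bound persists whenever $S$ is polyhedral in all but a bounded number of directions, whereas convexity by itself saves exactly $n-1$ inequalities.

To state the results, let $n=d+r\ge1$ and write the points of $\R^n$ as $(x,t)$ with $x\in\R^d$, $t\in\R^r$. We call a basic closed set $S$ an \emph{$r$-parameter family of polyhedra} if each section $S_t=\{x\in\R^d:(x,t)\in S\}$ is a polyhedron, possibly empty. The main examples are the solution sets of systems $A(t)x\le b(t)$ with polynomial entries, but the definition does not require the $f_i$ to be affine in $x$. Let
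\[
 N(d,r):=d+(d+1)+\dots+(d+r)=(r+1)d+\binom{r+1}{2}.
\]

\begin{theorem}\label{thm:families}
Let $S\subset\R^d\times\R^r$ be an $r$-parameter family of polyhedra. Then $s(S)\le N(d,r)$. For all $d$ and $r$, equality holds for some system $A(t)x\le b(t)$.
\end{theorem}

The case $r=0$ is the theorem of Averkov and Br\"ocker, and the case $r=n$, where the hypothesis is void, is that of Br\"ocker and Scheiderer. For $1\le r\le n-2$ the bound lies strictly between theirs. In particular, $r=1$ gives the bound $2n-1$ of \cite{BGH} for a much larger class of sets, and for this class it is optimal.

The extremal families have lower-dimensional parts. If these are excluded, the exact answer is the following.

\begin{theorem}\label{thm:regular}
Let $S\subset\R^d\times\R^r$ be an $r$-parameter family of polyhedra which is the closure of its interior. Then $s(S)\le N(d,r)-\min\{r,n-1\}$. This is best possible for all $d$ and $r$.
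\end{theorem}

The case $r=n$ leads to an answer to the question of \cite{BGH} and, for $n\ge3$, to a negative answer to the question of \cite{AB}.

\begin{corollary}\label{cor:convex}
Every $n$-dimensional convex basic closed set $K\subset\R^n$ satisfies $s(K)\le n(n-1)/2+1$. There is such a set which is an intersection of $n(n-1)/2+1$ ellipsoids and cannot be described by fewer polynomial inequalities, of whatever degree.
\end{corollary}

If only the right-hand side of a linear system varies, then the price of the parameters does not depend on $d$.

\begin{theorem}\label{thm:rhs}
Let $S=\{(x,t)\in\R^d\times\R^r: Ax\le b(t)\}$, where $A$ is a constant matrix and $b$ has polynomial entries. Then $s(S)\le n+\binom r2$. This is best possible for all $d$ and $r$, and for $d\ge1$ even among convex sets.
\end{theorem}

Unlike \cite{BGH}, we do not obtain closed formulas for the polynomials. Our proofs, however, are valid over every real closed field, in contrast to the proof in \cite{AB}. This has the following consequence.

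\begin{corollary}\label{cor:effective}
The upper bounds above can be achieved by polynomials whose degrees are bounded by a computable function of $n$, $m$ and $\max_i\deg f_i$. If the $f_i$ have algebraic coefficients, such polynomials can be computed.
\end{corollary}

The plan of the paper is this. In Section 2 we show that $s(S)$ is bounded by any function on the prime ideals which drops sufficiently fast along fans of orderings. In Section 3 we obtain such functions by counting transcendence degrees, and we deduce the upper bounds. Section 4 contains the extremal examples, and Section 5 two problems which remain open.

\section{Cutting off fans}

From now on $R$ is an arbitrary real closed field, $\cA=R[y_1,\dots,y_n]$, and $S=\cP(f_1,\dots,f_m)\subset R^n$ with all $f_i\ne0$. Our references for real algebra are the books \cite{ABR} and \cite{BCR}. For a prime ideal $\pp\subset\cA$, let $\kappa(\pp)$ be the quotient field of $\cA/\pp$ and $\dim\pp=\trdeg\kappa(\pp)$. Transcendence degrees are taken over $R$ unless stated otherwise.

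A point $\alpha$ of the real spectrum $X$ of $\cA$ consists of a prime $\pp$, its support, and an ordering of $\kappa(\pp)$. Identifying $\alpha$ with its sign function makes $X$ a closed, hence compact, subset of $\{-1,0,1\}^{\cA}$. All compactness arguments refer to this topology. A semi-algebraic set is identified with the subset of $X$ given by the same sign conditions. We say that $\alpha$ \emph{specialises} to $\gamma$ if $f(\alpha)\ge0$ implies $f(\gamma)\ge0$ for all $f\in\cA$. The Euclidean closure of a semi-algebraic set corresponds to the set of specialisations of its points.

A \emph{fan} of a field is a non-empty finite set $F$ of orderings which contains the product of any three of its elements, viewed as sign functions. Thus $F$ is an affine space over $\FF_2$, on which the sign of a non-zero field element is an affine function. We use three known results of the theory of fans (see \cite{Br74}, \cite{Br76} and \cite[Chapters IV--VI]{ABR}).
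\begin{enumerate}
\item[(F1)] A fan of a field of transcendence degree $\tau$ over $R$ has at most $2^\tau$ elements.
\item[(F2)] (Trivialisation theorem.) For every fan $F$ there is a valuation ring which is convex for all orderings in $F$, and on whose residue field they induce at most two orderings.
\item[(F3)] (Generation formula.) Let $C\subset Y$ be non-empty sets of orderings of a field, each defined by finitely many strict inequalities, and let $w\ge1$. If $F\cap C$ has codimension at most $w$ in every fan $F\subset Y$ meeting $C$, then $C=Y\cap\{g_1>0,\dots,g_w>0\}$ for some non-zero field elements $g_i$.
\end{enumerate}

A \emph{fan over $\pp$} is a fan $F$ of $\kappa(\pp)$, regarded as a subset of $X$. The set $F\cap S$ is empty or an affine subspace of $F$, and we put
\[
 c(F):=\begin{cases}\dim F-\dim(F\cap S)&\text{if }F\cap S\ne\emptyset,\\ 1&\text{otherwise.}\end{cases}
\]
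By (F1) we have $c(F)\le\max\{1,\dim\pp\}\le n$.

Let $O$ be a valuation ring of $\kappa(\pp)$ containing $\cA/\pp$. Its \emph{centre} is the preimage $\pq\supset\pp$ in $\cA$ of its maximal ideal. An ordering $\alpha$ for which $O$ is convex induces an ordering $\bar\alpha$ of $\kappa(\pq)$, and $\alpha$ specialises to $\bar\alpha$. Every specialisation arises in this way, with $O$ the convex hull of the local ring at $\pq$. If $O$ is convex for all elements of a fan $F$, then $\alpha\mapsto\bar\alpha$ is an affine map onto a fan $\bar F$ over $\pq$. In this situation we write $F\to\bar F$.

For a function $\beta$ on $\Spec\cA$, we denote by $\beta(\alpha)$ and $\beta(F)$ its value at the support of $\alpha$ and of $F$.

\begin{definition}
Let $Y\supset S$ be basic closed. A \emph{budget on $Y$} is a function $\beta:\Spec\cA\to\{0,1,2,\dots\}$ such that
\begin{enumerate}
\item[\rm(B0)] the sets $Z_j=\{\pp:\beta(\pp)\le j\}$ are Zariski closed,
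\item[\rm(B1)] $c(F)\le\beta(F)$ for every fan $F\subset Y$,
\item[\rm(B2)] $c(F)\le\beta(F)-\beta(\bar F)$ whenever $F\subset Y$ and $F\to\bar F\subset S$.
\end{enumerate}
A fan $F\subset Y$ is called \emph{critical} if $c(F)=\beta(F)\ge1$.
\end{definition}

By (B0), a budget does not increase when the prime grows. If $F\subset Y$ meets $S$ and $F\to\bar F$, then (B2), applied to the preimage of $\bar F\cap S$ in $F$, gives
\begin{equation}\label{eq:drop}
 c(F)-c(\bar F)\le\beta(F)-\beta(\bar F).
\end{equation}
For one-element fans, (B2) says that
\begin{equation}\label{eq:single}
 \beta(\gamma)<\beta(\alpha)\quad\text{if $\alpha\in Y\setminus S$ specialises to $\gamma\in S$.}
\end{equation}

The next lemma removes all critical fans by a single inequality. The way in which two polynomials are pasted in its proof is the familiar one based on the H\"ormander--\L ojasiewicz inequality (cf.~\cite{ABR}, \cite{AB}).

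\begin{lemma}\label{lem:cut}
Let $\beta$ be a budget on $Y$. Then there is a polynomial which is non-negative on $S$ and negative at some element of every critical fan.
\end{lemma}

\begin{proof}
We show by noetherian induction that for every closed $Z\subset\Spec\cA$ there is a polynomial $p$ which is non-negative on $S$, vanishes on $Z_0$, and takes a negative value on every critical fan over a prime of $Z$. If $Z\subset Z_0$, we take $p=0$. Otherwise let $\pp$ be the generic point of a component of $Z$ with $w:=\beta(\pp)\ge1$.

By (B1) and (F3) there are $g_1,\dots,g_w\in\cA\setminus\pp$ such that
\begin{equation}\label{eq:generic}
 \alpha\in S\iff g_1(\alpha)>0,\dots,g_w(\alpha)>0
\end{equation}
for all $\alpha\in Y$ with support $\pp$. If no point of $S$ has support $\pp$, we take $g_i=-1$. By the Artin--Schreier theorem, $g_1$ lies in the (possibly improper) preordering of $\kappa(\pp)$ generated by the $f_i$. After multiplying it by a square and changing it modulo $\pp$, we may therefore assume that $g_1\ge0$ on $S$.

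By compactness there is an $h\notin\pp$ such that \eqref{eq:generic} holds for all $\alpha\in Y$ with $h(\alpha)\ne0$ whose support contains $\pp$. Passing to a multiple, we may assume that $h$ is divisible by $g_1\cdots g_w$ and vanishes on $Z_{w-1}$ and on the other components of $Z$. Let
\[
 g:=h^2g_1\quad\text{and}\quad Z':=\{\pq\in Z: g\in\pq\}\subsetneq Z .
\]
On $Z\setminus Z'$ we have $\beta=w$. Hence, by \eqref{eq:generic}, $g$ takes a negative value on every critical fan over a prime of $Z\setminus Z'$. Let $u$ be the polynomial which the induction provides for $Z'$, and consider
\[
 p_{H,l}:=Hg+u^{2l+1},\qquad l\ge0,\quad H-1\text{ a sum of squares in }\cA .
\]
Each of these polynomials is non-negative on $S$, vanishes on $Z_0$, and has the sign of $u$ over $Z'$. It remains to treat the critical fans $F$ over $Z\setminus Z'$. Passing to a subfan, we may assume that $F$ is a single point outside $S$ if $w=1$, and that $F$ has $2^w$ elements, exactly one of which, $\alpha_0$, lies in $S$, if $w\ge2$.

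If $u$ is not positive throughout $F$, then there is an $\alpha\in F$ with $g(\alpha)<0$ and $u(\alpha)\le0$, and every $p_{H,l}$ is negative at $\alpha$. This is clear if $w=1$ or if $u$ vanishes on $F$. Otherwise $\{g<0\}$ and $\{u<0\}$ are affine hyperplanes of $F$ which both miss $\alpha_0$, and two such hyperplanes meet.

The remaining fans, on which $u>0$, can be written as tuples of a fixed length, and then they form a closed subset of a power of $X$. Suppose that each $p_{H,l}$ is non-negative on one of them. If $l\le l'$ and $H''=H'+H(1+u^2)^{l'-l}$, then, where $u>0$, the inequality $p_{H'',l'}\ge0$ implies both $p_{H,l}\ge0$ and $p_{H',l'}\ge0$. By compactness there is one such fan $F$ on which \emph{all} $p_{H,l}$ are non-negative. We derive a contradiction.

Let $B$ be a valuation ring for $F$ as in (F2), and choose $\alpha\in F$ with $g(\alpha)<0$. If $F$ induces two orderings on the residue field of $B$, we choose $\alpha$ so that $\alpha$ and $\alpha_0$ induce different ones. This is possible, again because two hyperplanes missing $\alpha_0$ meet. Let $O$ be the convex hull, with respect to $\alpha$, of the image of $\cA[1/u]$, and let $\gamma$ be the corresponding specialisation of $\alpha$. Since $u$ is a unit of $O$, we have $u(\gamma)>0$, and hence $\beta(\gamma)\ge1$. If $g$ were a unit of $O$, we would have $u^{2l+1}\le|ag|<(1+a^2)|g|$ at $\alpha$ for some $a\in\cA$ and some $l$, that is, $p_{1+a^2,l}(\alpha)<0$. So $g(\gamma)=0$, and the support of $\gamma$ lies in $Z'$. By the choice of $u$, it suffices to show that $\gamma$ belongs to a critical fan on which $u>0$.

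If $w=1$, then $\beta(\gamma)=\beta(\alpha)=1$. Thus $\gamma\notin S$ by \eqref{eq:single}, and $\{\gamma\}$ is critical. Let $w\ge2$. The rings $O$ and $B$ are both convex for $\alpha$, so one contains the other. If $B\subset O$, then $O$ is convex for all elements of $F$ and gives $F\to\bar F\ni\gamma$. The fan $\bar F$ is critical by \eqref{eq:drop}, and $u>0$ on it. If $O\subset B$, then $B$ gives $F\to\hat F=\{\hat\alpha_0,\hat\alpha\}$, and $\hat\alpha$ specialises to $\gamma$. By \eqref{eq:drop},
\[
 1\le\beta(\gamma)\le\beta(\hat F)\le c(\hat F)\le1 .
\]
Since $\hat\alpha_0\in S$, it follows that $\hat\alpha\notin S$. Then $\gamma\notin S$ by \eqref{eq:single}, and again $\{\gamma\}$ is critical.
\end{proof}

The functions which arise in Section 3 do not satisfy (B0). This condition, however, can always be enforced.

\begin{proposition}\label{prop:criterion}
Let $\beta$ be an integer-valued function on $\Spec\cA$ such that
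\begin{enumerate}
\item[\rm i)] $\beta(\pp)\ge\dim\pp$ for all $\pp$,
\item[\rm ii)] $\beta(\pp)\ge\beta(\pq)$ whenever $\pp\subset\pq$,
\item[\rm iii)] $c(F)\le\beta(F)-\beta(\bar F)$ whenever $F\to\bar F\subset S$.
\end{enumerate}
Then $s(S)\le\beta(0)$.
\end{proposition}

\begin{proof}
If $\beta$ vanishes at the maximal ideal of a point of $R^n\setminus S$, we raise this value to $1$. This preserves i)--iii) and $\beta(0)$, and now (B1) holds for all fans by (F1).

We say that $(\pp,\pq)$ is a \emph{step of weight $c$} if $\pp\subset\pq$ and $c=0$, or if there are fans $F\to\bar F\subset S$ over $\pp$ and $\pq$ with $c(F)=c$. Let $\nu(\pq)$ be the largest total weight of a sequence of steps leading from $0$ to $\pq$. By ii) and iii), $\beta^*:=\beta(0)-\nu\ge\beta$. Hence $\beta^*$ satisfies (B1), and it satisfies (B2) by construction. For (B0) we show by induction on $a$ that $E_a=\{\nu\ge a\}$ is closed, which is trivial for $a\le0$.

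Let $F_j\to\bar F_j\subset S$, $j\in J$, be all pairs of fans, over $\pp_j$ and $\pq_j$ say, with $c(F_j)\ge1$ and $\pp_j\in E_{a-c(F_j)}$. Then $E_a$ consists of the primes containing some $\pq_j$, and we have to show that it contains every prime $\pr\supset\bigcap_j\pq_j$. The sets $\{j:f\notin\pq_j\}$, $f\notin\pr$, are non-empty and stable under finite intersections, so they belong to an ultrafilter on $J$. Since $|F_j|\le2^n$, we may assume that all $F_j$ are parametrised by one affine space, in which all $F_j\cap S$ correspond to the same subset. In particular, $c(F_j)=c$ is constant.

We form the ultraproduct of the fields $\kappa(\pp_j)$, together with their orderings and valuation rings. Let $\pp$ be the kernel of the natural map from $\cA$ to this field. Restriction to $\kappa(\pp)$ gives fans $F\to\bar F$ over $\pp$ and $\pq$, where $\pq$ consists of the polynomials lying in almost all $\pq_j$. Thus $\pq\subset\pr$. Membership in $S$ is decided by finitely many signs, so $\bar F\subset S$ and $c(F)=c$. Moreover $\pp\in E_{a-c}$, because this set is closed. Hence $\pq$ and $\pr$ lie in $E_a$.

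So $\beta^*$ is a budget on $R^n$, with values at most $\beta(0)$. Now let $\beta^*$ be a budget on any $Y$, and let $p$ be given by Lemma \ref{lem:cut}. Then $Y'=Y\cap\{p\ge0\}$ contains $S$ but no critical fan, so $\max\{\beta^*-1,0\}$ satisfies (B1) on $Y'$. It also satisfies (B0) and (B2): the latter condition is unchanged if $\beta^*(\bar F)\ge1$, and it reduces to (B1) otherwise. After $\beta(0)$ such rounds the zero function is a budget on a set $Y=\cP(p_1,\dots,p_{\beta(0)})$, and (B1) for one-element fans shows that $Y=S$.
\end{proof}

\section{Counting parameters}

Let $\cA=R[x,t]$, and let $S$ be an $r$-parameter family of polyhedra. Within the affine hull of $S_t$, each facet gives a linear factor of a non-zero restriction of some $f_i$ (cf.~\cite[Proposition 2.1]{GH}). So the number of facets is bounded independently of $t$. By Tarski's transfer principle, the sections of $S$ are then polyhedra over every real closed extension of $R$.

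We keep the letters $x$ and $t$ for the images of the coordinates in $\kappa(\pp)$.

\begin{definition}
A \emph{frame} for $\pp$ is a pair $k\subset\Omega$ of algebraically closed fields with $\kappa(\pp)\subset\Omega$, $R(t)\subset k$ and $\trdeg k<\infty$. Its \emph{type} is $(\delta,\rho)$, where $\rho=\trdeg k$ and $\delta+1$ is the dimension of the $k$-vector space
\[
 E=k+kx_1+\dots+kx_d\subset\Omega .
\]
The \emph{standard frame} consists of the algebraic closures of $R(t)$ and $\kappa(\pp)$.
\end{definition}

Geometrically, a frame of type $(\delta,\rho)$ covers the variety of $\pp$ by a family of $\delta$-dimensional affine subspaces of the fibres, depending on $\rho$ parameters. In particular, $\dim\pp\le\delta+\rho$. The polyhedrality of the sections enters through the following lemma.

\begin{lemma}\label{lem:horizontal}
Let $k\subset\Omega$ be a frame of type $(\delta,\rho)$ for $\pp$. Let $O$ be a valuation ring of $\Omega$ containing $E$, with maximal ideal $\mm$, and let $e=\dim_k(E\cap\mm)$. Suppose that $O\cap\kappa(\pp)$ gives $F\to\bar F\subset S$. Then $c(F)\le\rho+e$, and $c(F)=0$ if $e=0$.
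\end{lemma}

\begin{proof}
Let $K\subset\Omega$ be the henselisation of $\kappa(\pp)$, let $\bar K$ be its residue field, and let $\bar x$ be the residue of $x$. The orderings in $F$ extend to $K$. Every element of $K$ is an element of $\kappa(\pp)$ times a square, so the extensions are unique and form a fan, which we identify with $F$. Let $k'\subset k$ be the algebraic closure of $R(t)$ in $K$. It embeds in $\bar K$, and by Hensel's lemma it is algebraically closed there. Let $\lambda_1,\dots,\lambda_q$ be a basis of the space of affine functions over $k'$ which vanish at $\bar x$. Then $\lambda_j(x)\in E\cap\mm$, and therefore
\[
 K_0:=k'(\lambda_1(x),\dots,\lambda_q(x))\subset K\quad\text{satisfies}\quad\trdeg K_0\le\rho+e .
\]

Fix $\alpha\in F$. Let $L$ be the real closure of $(K,\alpha)$ and $L_0$ the algebraic closure of $k'$ in $L$. The convex hull of $O\cap K$ in $L$ is a valuation ring containing $L_0$, and its real closed residue field $\bar L$ contains $L_0$ and $\bar K$. Over $L_0$ the section $S_t$ is given by finitely many affine inequalities $\ell_i\ge0$, and the same inequalities describe it over $L$ and over $\bar L$. Since $\bar\alpha\in S$, we have $\ell_i(\bar x)\ge0$ for all $i$. If $\ell_i(\bar x)>0$, then $\ell_i(x)>0$. If $\ell_i(\bar x)=0$, then $\ell_i$ is an $L_0$-linear combination of the $\lambda_j$, because $L_0$ and $\bar K$ are linearly disjoint over $k'$.

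For $e=0$ all $\lambda_j(x)$ vanish, and we conclude that $\alpha\in S$. In general we conclude that $\alpha\in S$ if and only if
\[
 \text{there is an $x'\in L^d$ with $(x',t)\in S$ and $\lambda_j(x')=\lambda_j(x)$, $1\le j\le q$.}
\]
This statement has its parameters in $K_0$. By quantifier elimination its truth depends only on the restriction of $\alpha$ to $K_0$. Hence $F\cap S$ is a union of fibres of the affine map $F\to F|_{K_0}$, and the image of this map has dimension at most $\rho+e$ by (F1).
\end{proof}

\begin{lemma}\label{lem:beta}
Let $\beta(\pp)$ be the minimum of $N(\delta,\rho)$ over the types of all frames for $\pp$. Then $\beta$ satisfies the hypotheses of Proposition \ref{prop:criterion}.
\end{lemma}

\begin{proof}
We have $\dim\pp\le\delta+\rho\le N(\delta,\rho)$, which is i). For ii) and iii) we use
\begin{equation}\label{eq:N}
 N(\delta,\rho)-N(\delta,\rho-1)=\delta+\rho,\qquad N(\delta,\rho)-N(\delta-1,\rho)=\rho+1 .
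\end{equation}
Let $\pp\subset\pq$, and take a valuation ring of $\kappa(\pp)$ with centre $\pq$. For iii) we take the one which gives $F\to\bar F$. Choose a frame $k\subset\Omega$ for $\pp$ with $\beta(\pp)=N(\delta,\rho)$, and extend the ring to a valuation ring $O$ of $\Omega$. The residue fields $\bar k\subset\bar\Omega$ form a frame for $\pq$, of type $(\bar\delta,\bar\rho)$ say. A linear relation over $k$ can be scaled so that its reduction is non-trivial, and hence $\bar\delta\le\delta$.

If $k\not\subset O$, then $\bar\rho\le\rho-1$, so that
\[
 \beta(\pp)-\beta(\pq)\ge\delta+\rho\ge\max\{1,\dim\pp\},
\]
and the last number is at least $c(F)$. If $k\subset O$, then $(\bar\delta,\bar\rho)=(\delta-e,\rho)$, with $e$ as in Lemma \ref{lem:horizontal}. So $\beta(\pp)-\beta(\pq)\ge(\rho+1)e$, which is at least $c(F)$ by that lemma.
\end{proof}

For sets without lower-dimensional parts, the first drop of the type costs only one inequality.

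\begin{lemma}\label{lem:first}
Suppose that $S$ is the closure of its interior, and that the standard frame for $\pq$ has type $(d-1,r)$ or $(d,r-1)$. If $F\to\bar F\subset S$ with $\bar F$ over $\pq$, then $c(F)\le1$.
\end{lemma}

\begin{proof}
Up to scalars, there are finitely many irreducible polynomials whose zero set meets the boundary $\partial S$ in dimension $n-1$. Let $h$ be their product. The set $\partial S\cap\{h\ne0\}$ has codimension at least two, so it disconnects no semi-algebraically connected open set. As $S$ is the closure of its interior, each component of $\{h\ne0\}$ is therefore contained in $S$ or disjoint from it. In particular, $h$ vanishes on $\partial S$.

Let $k$ be the algebraic closure of the rational function field $R(t)$, and let $g\notin R[t]$ be an irreducible factor of $h$. Some point of $\partial S$ has support $(g)$, and it is a specialisation of a point $\alpha\notin S$ with support $0$. Lemma \ref{lem:horizontal}, applied to $\{\alpha\}$ and the standard frame, gives $e\ge1$. So a non-zero affine function over $k$ vanishes at a zero of $g$ of transcendence degree $d-1$ over $k$. It is then a factor of $g$ in $k[x]$, and the other irreducible factors are its conjugates. Thus $h=h'h''$, where $h'\in R[t]$ is square-free, while $h''$ has no non-constant factor in $R[t]$ and splits over $k$ into pairwise non-proportional affine functions of $x$.

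We claim that $\pq$ does not contain $h$ together with all its partial derivatives. For the type $(d-1,r)$ this holds because $h'\notin\pq$ and at most one affine factor of $h''$ vanishes at the generic point of $\pq$. For the type $(d,r-1)$, the ideal $\pq\cap R[t]$ is generated by an irreducible polynomial. Modulo this polynomial $h''$ is non-zero, and by Gauss's lemma for valuation rings it still splits into affine functions over the algebraic closure. Since $\delta=d$, we get $h''\notin\pq$, and the claim follows because $h'$ is square-free.

If $h\notin\pq$, then $\bar F$ lies in the interior of $S$, and $c(F)=0$. Otherwise exactly one irreducible factor $g$ of $h$ lies in $\pq$. Some $f_i$ has the form $g^au$ with $a$ odd and $g\nmid u$, since otherwise a general point of $\partial S\cap\{g=0\}$ would be interior to $S$. Let $M=\{g=0,\ \nabla h\ne0\}$. Near a point of $M\cap S$, at least one of the two sides of the hypersurface $M$ lies in $S$. Not both do, because $u\ne0$ on a dense subset of $M$, and there $f_i$ changes its sign. Hence $M\cap S$ is the union of two semi-algebraic sets $M_\eta$, $\eta=\pm1$, which are open in $\{g=0\}$, such that
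\[
 S=\{\eta g\ge0\}\ \text{ near }M_\eta\qquad\text{and}\qquad\eta u\ge0\ \text{ on }M_\eta .
\]

It remains to express $\eta$ as the sign of a polynomial. The local ring of $\cA/(g)$ at $\pq$ is regular. A regular system of parameters $z_1,\dots,z_q$ defines a lexicographic valuation of $\kappa((g))$ with residue field $\kappa(\pq)$. We write $u$ as a monomial in the $z_j$ times a unit of this valuation, and we represent the residue of the unit, up to a square, by $v\in\cA\setminus\pq$. Each $\gamma\in\bar F$ is induced by an ordering $\gamma'$ of $\kappa((g))$ which is compatible with the valuation and makes all $z_j$ positive. Then $u(\gamma')$ and $v(\gamma)$ have the same sign. If $\gamma\in M_\eta$, then $\gamma'\in M_\eta$, so this sign is $\eta$. Consequently $F\cap S=\{\alpha\in F:(vg)(\alpha)\ge0\}$, and $c(F)\le1$.
\end{proof}

We can now prove the upper bounds.

\begin{proof}[Proof of the bound in Theorem \ref{thm:families}]
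The standard frame for the zero ideal has type $(d,r)$. Lemma \ref{lem:beta} and Proposition \ref{prop:criterion} give $s(S)\le\beta(0)\le N(d,r)$.
\end{proof}

\begin{proof}[Proof of the bounds in Theorem \ref{thm:regular} and Corollary \ref{cor:convex}]
Let $r'=\min\{r,n-1\}$ and $N'=N(d,r)-r'$, so that $N'\ge n$. With $\beta$ as in Lemma \ref{lem:beta}, we apply Proposition \ref{prop:criterion} to $\min\{\beta,N'\}$. Conditions i) and ii) are clear. For iii), let $F\to\bar F\subset S$ with $c(F)\ge1$, and let $(\delta,\rho)$ be the type of the standard frame for the support of $\bar F$. We know that $c(F)+\beta(\bar F)\le\beta(F)$, and we need $c(F)+\beta(\bar F)\le N'$. So it suffices to show
\[
 \Delta:=N(d,r)-N(\delta,\rho)\ge c(F)+r' .
\]
We use \eqref{eq:N}. If $\rho\le r-2$, then $\Delta\ge n+(n-1)$. If $\rho=r-1$ and $\delta<d$, then $\Delta\ge n+r$. In both cases $c(F)\le n$ is enough. For the types $(d,r-1)$ and $(d-1,r)$ we have $\Delta=n$ and $\Delta=r+1$, respectively, while $c(F)=1$ by Lemma \ref{lem:first}.

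In the remaining cases $\rho=r$ and $\delta\ne d-1$. The valuation ring then contains $R(t)$, so Lemma \ref{lem:horizontal} applies to the standard frame for the support of $F$, with $1\le e\le d-\delta$. Hence $d-\delta\ge2$ and
\[
 \Delta=(r+1)(d-\delta)\ge 2r+(d-\delta)\ge c(F)+r .
\]

Finally, an $n$-dimensional closed convex set is the closure of its interior, and $N(0,n)-(n-1)=n(n-1)/2+1$.
\end{proof}

\begin{proof}[Proof of the bound in Theorem \ref{thm:rhs}]
Let $f_i=b_i(t)-a_i\cdot x$. For a prime $\pp$, let $\rho(\pp)$ be the transcendence degree of $R(t)\subset\kappa(\pp)$, and put
\[
 \delta(\pp)=d-\operatorname{rank}\{a_i:f_i\in\pp\},\qquad\beta(\pp)=\delta(\pp)+\binom{\rho(\pp)+1}{2}.
\]
Then $\beta(0)=n+\binom r2$, and conditions i) and ii) of Proposition \ref{prop:criterion} hold.

Let $F\to\bar F\subset S$ be fans over $\pp$ and $\pq$. The $f_i\notin\pq$ are positive on $F$. So $F\cap S$ is determined by the restriction of $F$ to the subfield $K_0\subset\kappa(\pp)$ generated over $R$ by the $f_i\in\pq$. If $\trdeg K_0=0$, these $f_i$ lie in $\pp$ and $F\subset S$. Together with (F1) this gives $c(F)\le\trdeg K_0$.

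Let $e=\delta(\pp)-\delta(\pq)$. We can choose $e$ of the $f_i\in\pq$ such that, modulo $\pp$, each $f_i\in\pq$ is an $R$-linear combination of these plus an element of $\pq\cap R[t]$. If $\rho(\pq)=\rho(\pp)$, then $\pq\cap R[t]\subset\pp$, and $\trdeg K_0\le e=\beta(\pp)-\beta(\pq)$. Otherwise $\trdeg K_0\le e+\rho(\pp)\le\beta(\pp)-\beta(\pq)$. Thus iii) holds as well.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:effective}]
Fix $d$, $r$, $m$ and a bound on the degrees of the $f_i$. Since the number of facets of the sections is bounded, the hypothesis of each theorem is a first-order condition on the coefficients of the $f_i$. For each $D$, so is the existence of a description of the asserted length by polynomials of degree at most $D$. If no $D$ served for all coefficients, the compactness theorem would produce a counterexample to the theorem over some real closed field. Hence some $D$ serves, and Tarski's decision procedure finds the least one. For given algebraic data, the coefficient vectors of the desired polynomials then form a non-empty semi-algebraic set defined over the real algebraic numbers, and a point of it can be computed.
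\end{proof}

\section{Attaining the bounds}

Our examples adapt the idea behind Scheiderer's extremal sets \cite{Sch}, in which a corner is placed on a larger set of one dimension less. For $n=d+r$ let
\[
 T_{d,r}=\bigl\{y\in R^n:\ y_i\ge0\ \ (1\le i\le n),\quad y_j(y_i-j)\ge0\ \ (d<j\le n,\ i<j)\bigr\}.
\]
These are $N(d,r)$ inequalities of degree at most two. They are affine in $x=(y_1,\dots,y_d)$, and all of them are strict at $(n+1,\dots,n+1)$.

\begin{lemma}\label{lem:T}
We have $s(T_{d,r})=N(d,r)$.
\end{lemma}

\begin{proof}
Let $T_{d,r}=\cP(p_1,\dots,p_l)$ with all $p_j\ne0$. For $r=0$ we use the coordinates $z=y$, and for $r\ge1$ the coordinates $z=y-(n,\dots,n,0)$. Near $z=0$, a point with non-zero coordinates lies in $T_{d,r}$ if and only if all $z_i$ are positive. We order the monomials in $z$ by comparing first the exponents of $z_n$, then those of $z_{n-1}$, and so on. Choose $0<\varepsilon_n\ll\dots\ll\varepsilon_1\ll1$ such that, at the points
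\[
 z^\sigma=(\sigma_1\varepsilon_1,\dots,\sigma_n\varepsilon_n),\qquad\sigma\in\{\pm1\}^n,
\]
the lowest term of each $p_j$ exceeds in absolute value the sum of the absolute values of the other terms. Taking $\sigma=(1,\dots,1)$ shows that its coefficient is positive. So the sign of $p_j(z^\sigma)$ is a character $\chi_j(\sigma)$ of the group $\{\pm1\}^n$. These characters have trivial common kernel, and hence at least $n$ of them are non-trivial. This settles the case $r=0$.

For $r\ge1$ the hyperplane $y_n=0$ meets $T_{d,r}$ in $T_{d,r-1}$, which has $z=0$ as an interior point. If $y_n\nmid p_j$, then the lowest term of $p_j$ is free of $z_n$. So $\chi_j(\sigma)$ is also the sign of $p_j$ at the projection of $z^\sigma$ to the hyperplane, and $\chi_j$ is trivial. Thus at least $n$ of the $p_j$ are divisible by $y_n$. The others restrict to a description of $T_{d,r-1}$, and by induction $l\ge n+N(d,r-1)=N(d,r)$.
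\end{proof}

\begin{proof}[Proof that the bounds are attained]
For Theorem \ref{thm:families} this is Lemma \ref{lem:T}. For the other statements we use the following observation. Suppose that a basic closed set $Q\subset R^{n-1}\times R_{\ge0}$ meets $R^{n-1}\times\{0\}$ in an $(n-1)$-dimensional set $T$. Then $T\subset\partial Q$, so in every description of $Q$ some polynomial vanishes identically on this hyperplane. Therefore
\begin{equation}\label{eq:plus}
 s(Q)\ge s(T)+1 .
\end{equation}
For $T=\cP(g_1,\dots,g_l)$ this applies to $T\times R_{\ge0}$ and to
\[
 T^+=\{(y,z): z\ge0,\ z+g_i(y)\ge0,\ 1\le i\le l\}.
\]
As the epigraph of a continuous function, $T^+$ is the closure of its interior.

For Theorem \ref{thm:regular} with $d\ge1$ we take $(T_{d-1,r})^+$, counting $z$ among the $x$-variables. All its sections are $d$-dimensional polyhedra, and it needs $N(d-1,r)+1=N(d,r)-r$ inequalities. For $d=0$ the set $(T_{0,n-1})^+$ serves.

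For Theorem \ref{thm:rhs} with $d=0$ we take $T_{0,r}$. For $d\ge1$ let $T=T_{0,r}\times R_{\ge0}^{d-1}$, where $t$ denotes the coordinates of the first factor. By \eqref{eq:plus}, $s(T^+)\ge N(0,r)+d=n+\binom r2$. The polynomial automorphism $z\mapsto z+\enorm t^2$ does not change this number, and it turns $T^+$ into the set given by $z\ge\enorm t^2$ and $z\ge\enorm t^2-g_i$. This system has the required form, and all its right-hand sides are convex functions.

For Corollary \ref{cor:convex}, let $g_1,\dots,g_l$, $l=n(n-1)/2$, be the polynomials defining $T_{0,n-1}$. For $(u,w)\in R^{n-1}\times R$ let $\hat g_i(u,w)=w^2g_i(u/w)$, and choose $\varepsilon>0$ such that all quadratic forms $w^2+\enorm u^2-\varepsilon\hat g_i$ are positive definite. With $g_0=w-w^2-\enorm u^2$, the set
\[
 K=\cP(g_0,\ g_0+\varepsilon\hat g_1,\ \dots,\ g_0+\varepsilon\hat g_l)
\]
is an intersection of $l+1$ ellipsoids, and $(0,w)$ is an interior point of it for small $w>0$. The map $\varphi(y)=(y,1)/(1+\enorm y^2)$ takes values in the sphere $g_0=0$, and $\varphi^{-1}(K)=T_{0,n-1}$. Hence $\varphi(T_{0,n-1})\subset\partial K$, and every description of $K$ contains a polynomial $p$ with $p\circ\varphi=0$. After composition with $\varphi$ and clearing of positive denominators, the other polynomials describe $T_{0,n-1}$. By Lemma \ref{lem:T}, $s(K)\ge l+1$.
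\end{proof}

\section{Outlook}

An intersection of ellipsoids is a spectrahedron. So Corollary \ref{cor:convex} also gives the exact bound for $n$-dimensional spectrahedra, and the passage from linear to convex quadratic constraints already raises the number of inequalities from $n$ to the largest value possible for a convex set.

Two questions are not answered here. For \emph{convex} $n$-dimensional $r$-parameter families of polyhedra with $r<n$, Theorems \ref{thm:regular} and \ref{thm:rhs} place the largest value of $s$ between $n+\binom r2$ and $N(d,r)-r$. These numbers agree for $r=0$ and $r=n-1$, and we have not determined the value in between. Secondly, the degree bound of Corollary \ref{cor:effective} comes from a compactness argument. For the applications to optimisation envisaged in \cite{GH} and \cite{BGH}, one would like explicit polynomials of moderate degree, to begin with for the systems $Ax\le b(t)$.

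\begin{thebibliography}{99}

\bibitem{ABR} C.~Andradas, L.~Br\"ocker, and J.~M. Ruiz, \emph{Constructible sets in real geometry}, Springer, Berlin, 1996.

\bibitem{Av} G.~Averkov, \emph{Representing elementary semi-algebraic sets by a few polynomial inequalities: a constructive approach}, arXiv:0804.2134.

\bibitem{AB} G.~Averkov and L.~Br\"ocker, \emph{Minimal polynomial descriptions of polyhedra and special semialgebraic sets}, Adv. Geom. \textbf{12} (2012), 447--459; arXiv:1002.0921.

\bibitem{AH09} G.~Averkov and M.~Henk, \emph{Three-dimensional polyhedra can be described by three polynomial inequalities}, Discrete Comput. Geom. \textbf{42} (2009), 166--186.

\bibitem{AH11} G.~Averkov and M.~Henk, \emph{Representing simple $d$-dimensional polytopes by $d$ polynomials}, Math. Program. \textbf{126} (2011), 203--230.

\bibitem{Ber} A.~Bernig, \emph{Constructions for the theorem of Br\"ocker and Scheiderer}, Diploma thesis, Universit\"at Dortmund, 1998.

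\bibitem{BCR} J.~Bochnak, M.~Coste, and M.-F. Roy, \emph{Real algebraic geometry}, Springer, Berlin, 1998.

\bibitem{BGH} H.~Bosse, M.~Gr\"otschel, and M.~Henk, \emph{Polynomial inequalities representing polyhedra}, Math. Program. \textbf{103} (2005), 35--44; arXiv:math/0307190.

\bibitem{Br74} L.~Br\"ocker, \emph{Zur Theorie der quadratischen Formen \"uber formal reellen K\"orpern}, Math. Ann. \textbf{210} (1974), 233--256.

\bibitem{Br76} L.~Br\"ocker, \emph{Characterization of fans and hereditarily pythagorean fields}, Math. Z. \textbf{151} (1976), 149--163.

\bibitem{Br91} L.~Br\"ocker, \emph{On basic semialgebraic sets}, Exposition. Math. \textbf{9} (1991), 289--334.

\bibitem{GH} M.~Gr\"otschel and M.~Henk, \emph{The representation of polyhedra by polynomial inequalities}, Discrete Comput. Geom. \textbf{29} (2003), 485--504.

\bibitem{Sch} C.~Scheiderer, \emph{Stability index of real varieties}, Invent. Math. \textbf{97} (1989), 467--483.

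\end{thebibliography}

\end{document}
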